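\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\Pf}{\mathcal P_f}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\supp}{\operatorname{supp}}

\title[Isometries of real symmetric spaces]
{Surjective isometries of real symmetric spaces:\\
a finite-dimensional proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guo and Huang proved that every surjective isometry between real
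rearrangement-invariant spaces with order-continuous, non-Hilbertian
norms over atomless localizable measure spaces is a weighted composition
operator. We give a short proof, in which the isometry is examined on
finitely many indicator functions at a time. It needs no representing
kernels, no iteration of the isometry and no separable reduction, and it
does not use the Kalton--Randrianantoanina theorem for the unit interval.

We also give short proofs of their two noncommutative theorems. These
describe the surjective isometries and the skew-Hermitian operators on
the self-adjoint part of a symmetric operator space.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the surjective isometries of real symmetric spaces,
both of functions and of self-adjoint operators. For $L_p$ they have been
known since Banach and Lamperti \cite{Banach,Lamperti}. For complex
rearrangement-invariant spaces they were found by Lumer and Zaidenberg
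\cite{Lumer,Zaidenberg}, by a method that depends on complex scalars. The
real spaces on $[0,1]$ were treated by Kalton and Randrianantoanina
\cite{KR}. Guo and Huang \cite{GH} recently passed to infinite measure
and obtained the following theorem, in which order continuity refers to
decreasing nets.

\begin{theorem}\label{thm:main}
Let $E(\Omega,\mu)$ and $F(\Lambda,\lambda)$ be real
rearrangement-invariant Banach function spaces over complete atomless
localizable semifinite measure spaces. Assume that both norms are order
continuous and that neither is a multiple of the $L_2$-norm. For each
surjective real-linear isometry $U:E\to F$ there is exactly one pair
$(w,\Phi)$ such that
\[
   Uf=w\,\Phi(f),\qquad f\in E,
\]
where $w\in L_0(\Lambda,\lambda)$ has full support and
$\Phi:L_0(\Omega,\mu)\to L_0(\Lambda,\lambda)$ is the normal lattice and
algebra isomorphism induced by a complete Boolean isomorphism of the
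measure algebras. If the measure spaces are standard, then
$\Phi(f)=f\circ\sigma$ for a map $\sigma$ that is invertible and
nonsingular modulo null sets.
\end{theorem}

The only proof we know of is that of \cite{GH}, which builds on
\cite{KR}. A decay estimate for Flinn elements and Krivine's inequality
show that a self-isometry has an atomic representing kernel. Multiple
atoms are excluded by composing randomized copies of the isometry, using
a recurrence lemma and Perron--Frobenius theory. Further arguments pass
to two different spaces and then to localizable measures.

Our proof shares its first step with \cite[Theorem~6.1]{KR}. Take
disjoint sets $A_1,\dots,A_n$ of equal measure, and evaluate the functions
$U\chi_{A_i}$ and $(U^{-1})^*\chi_{A_i}$ at a point of $\Lambda$. The two
resulting vectors $a,b\in\R^n$ form a \emph{Flinn pair}: they satisfy
$(a\cdot x)(b\cdot y)\ge0$ whenever $y$ norms $x$. Two observations then
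replace the kernels and the iteration.
\begin{enumerate}[label=(\arabic*)]
\item If the sets are small enough, then in any Flinn pair at most two of
the products $a_ib_i$ are nonzero (Theorem~\ref{thm:two}). The reason is
that three coordinates of a vector can be adjusted at almost no cost in
norm.
\item Since $F$ is also rearrangement-invariant, the sum and the
difference of the Flinn pairs coming from \emph{two} points of $\Lambda$
are again Flinn pairs. Applying (1) to these lowers the bound from two to
one (Proposition~\ref{prop:one}).
\end{enumerate}
The closest precedents for (1) are the two-coordinate theorems for
one-complemented hyperplanes in $L_p$ \cite{BM} and in classes of Lorentz
and Orlicz sequence spaces \cite{R}. The Orlicz argument in \cite{R} also
adjusts a spare coordinate and arrives at an additivity equation.
Lemma~\ref{lem:involutions} and Corollary~\ref{cor:alternative} use ideas
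from \cite{GH} and \cite{KR}, as indicated there. No result on isometries
from these papers is assumed.

We turn to operators. A bounded operator $H$ on a real Banach space is
\emph{skew-Hermitian} if every $e^{tH}$, $t\in\R$, is an isometry. The
next two theorems are also due to Guo and Huang. Their complex
counterparts are due to Huang and Sukochev \cite{HS}, and the case of
noncommutative $L_p$-isometries goes back to Yeadon \cite{Yeadon}.

\begin{theorem}\label{thm:skew}
Suppose that $(\M,\tau)$ is an atomless semifinite von Neumann algebra
and that the norm of $X=E(\M,\tau)_{\sa}$ is order continuous and not
Hilbertian. Each bounded skew-Hermitian operator on $X$ is of the form
$x\mapsto i(xc-cx)$ with $c\in\M_{\sa}$, and $c$ is determined up to a
central summand.
\end{theorem}

\begin{theorem}\label{thm:nc}
Let $E(\M,\tau)$ and $F(\N,\nu)$ be symmetric operator spaces over
atomless semifinite von Neumann algebras. Assume that both norms are
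order continuous and that neither is a multiple of the $L_2$-norm. For
each surjective real-linear isometry
$V:E(\M,\tau)_{\sa}\to F(\N,\nu)_{\sa}$ there is exactly one pair $(h,J)$
such that
\[
   Vx=hJ(x),\qquad x\in E(\M,\tau)_{\sa},
\]
where $J:\M\to\N$ is a normal surjective Jordan $*$-isomorphism and
$h\in LS(Z(\N))_{\sa}$ has support $1$.
\end{theorem}

As in \cite{GH}, we conjugate commutators by $V$ and apply
Theorem~\ref{thm:main} on abelian subalgebras. We reverse the order of
the two theorems, however. A single trace identity shows that $V$
preserves commutativity, and $J$ is then obtained on all of $\M$ by
conjugating Jordan multiplications. No extension theorem for maps on
projections is required, and Theorem~\ref{thm:skew} follows by
differentiation.

Theorem~\ref{thm:main} is proved in Part~\ref{part:comm}, and the other
two theorems in Part~\ref{part:nc}. We do not revisit the applications to
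Mityagin's question given in \cite{GH}.

\part{Rearrangement-invariant function spaces}\label{part:comm}

\section{Preliminaries}\label{sec:prelim}

\subsection{Function spaces}

Measure spaces are nonzero and as in Theorem~\ref{thm:main}. By
localizability, their measure algebras are complete, and any family of
measurable functions on measurable sets which agree pairwise almost
everywhere on the overlaps can be glued to one measurable function
\cite[322B, 213N]{Fremlin}. A \emph{simple function} is a real linear
combination of indicators of sets of finite measure.

A rearrangement-invariant Banach function space $E$ is an order ideal of
$L_0$ with a complete lattice norm. It contains the simple functions, its
elements are integrable on sets of finite measure, and membership and
norm depend only on the distribution of $|f|$. The Fatou property will
not be needed. We write $P_Af=\chi_Af$. Order continuity has the
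following standard consequences.
\begin{enumerate}[label=(E\arabic*)]
\item Every $0\le f\in E$ is the norm limit of an increasing sequence of
simple functions, and $\|\chi_A\|_E\to0$ as $\mu(A)\to0$.
\item The integral pairing identifies $E^*$ with the K\"othe dual
$E^\times$ \cite[356D, 369C]{Fremlin}.
\item If $A_1,\dots,A_n$ are disjoint sets of finite positive measure,
then the averaging operator
$f\mapsto\sum_i\mu(A_i)^{-1}\bigl(\int_{A_i}f\bigr)\chi_{A_i}$ is a
contraction on $E$.
\end{enumerate}
For (E3), note that the operator is positive and hence bounded. If each
$A_i$ is cut into $k$ parts of equal measure on which $f$ is constant,
then the image of $f$ is the mean of $k$ rearrangements of
$f\chi_{\bigcup A_i}$. Such functions $f$ are dense.

\subsection{Blocks and norming pairs}\label{sec:blocks}

Let $E$ be as in Theorem~\ref{thm:main}. By (E1) there are two nonzero
simple functions for which the ratios $\|f\|_E/\|f\|_2$ differ. Fix $d$
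to be the measure of the union of their supports. Then $0<d<\infty$ and
$d\le\mu(\Omega)$.

From now on $n$ denotes a power of $2$. An \emph{$n$-block} is a family
$A_1,\dots,A_n$ of disjoint sets of measure $d/n$. The formula
\[
   \|x\|=\Bigl\|\sum_ix_i\chi_{A_i}\Bigr\|_E
\]
defines a norm on $\R^n$ that does not depend on the block. Embed $\R^n$
in $\R^{2n}$ by repeating each coordinate, and let $\cD$ be the union of
these spaces. Both the norm and the inner product
$\langle x,y\rangle=n^{-1}x\cdot y$, where $x\cdot y=\sum_ix_iy_i$, are
well defined on $\cD$. Put $\|x\|_2=\langle x,x\rangle^{1/2}$. Rearrangement
invariance, (E1) and the choice of $d$ give the following.
\begin{enumerate}[label=(D\arabic*)]
\item The norm is invariant under signed permutations of the coordinates.
\item If $\max_i|x_i|\le1$, then $\|x\|\to0$ uniformly as the proportion
of nonzero coordinates of $x$ tends to $0$.
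\item The ratio $\|x\|/\|x\|_2$ is not constant on $\cD\setminus\{0\}$.
\end{enumerate}

A vector $x$ and a functional $y$ form a \emph{norming pair} if
$y(x)=\|x\|\,\|y\|_*$, where $\|\cdot\|_*$ is the dual norm. On $\R^n$ we
represent functionals by the dot product. Norming pairs in $\R^n$ are
preserved when one signed permutation is applied to both entries.
Averaging over the signed permutations that fix $x$, we see that each
$x\ne0$ is normed by some $y\ne0$ that vanishes off $\supp x$ and is
constant on the level sets of $x$. In particular, a vector of zeros and
ones is normed by itself. By (E3), a norming pair $(x,y)$ in $\R^n$ gives
a norming pair
\begin{equation}\label{eq:lift}
   \Bigl(\sum_ix_i\chi_{A_i},\ \sum_iy_i\chi_{A_i}\Bigr)
   \in E\times E^\times .
\end{equation}

\subsection{Isometric involutions}

The following lemma is a version of the unipotent argument in
\cite[Lemma~A.1]{GH}.

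\begin{lemma}\label{lem:involutions}
Let $P,Q$ be idempotents on a Banach space such that $I-2P$ and $I-2Q$
are isometries. If $(P-Q)^2=0$, then $P=Q$.
\end{lemma}

\begin{proof}
The isometry $T=(I-2P)(I-2Q)$ satisfies
$T+T^{-1}=2I-4(P-Q)^2=2I$. Hence $T^k=I+k(T-I)$ for all $k\ge1$. These
powers are bounded, so $T=I$.
\end{proof}

\section{Flinn pairs}

This section uses only (D1)--(D3). Call $(a,b)\in\R^n\times\R^n$ a
\emph{Flinn pair} if
\[
   (a\cdot x)(b\cdot y)\ge0\qquad\text{for every norming pair }(x,y).
\]
Up to normalization and the order of the entries, this is the notion of
\cite[Section~3]{KR}. Applying one signed permutation to both $a$ and $b$
gives another Flinn pair. Taking $x=y$ to be a unit vector $e_i$ shows
that $a_ib_i\ge0$ for all $i$.

We first turn (D3) into a strict inequality involving four coordinates.

\begin{lemma}\label{lem:witness}
There are $n_0\ge8$, $x\in\R^{n_0}$ and $t>0$ such that the vector
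$\omega=(1,1,1,1,0,\dots,0)\in\R^{n_0}$ satisfies
\[
   x\cdot\omega>0,\qquad \|x+t\omega\|<\|x\|.
\]
\end{lemma}

\begin{proof}
Suppose not. For $n\ge8$ let $\Gamma_n$ be the set of vectors in $\R^n$
with four coordinates $\pm1$ and all others $0$. Then
$\|x+t\gamma\|\ge\|x\|$ whenever $\gamma\in\Gamma_n$, $x\cdot\gamma>0$ and
$t>0$. By continuity, and because $-\gamma\in\Gamma_n$, the inequality
holds for all real $t$ when $x\cdot\gamma=0$. Thus the orthogonal
projection $Q_\gamma$ onto $\gamma^\perp$ is a contraction for $\|\cdot\|$.

Call $u\in\cD$ \emph{arithmetic} if its set of values is
$\{k\eta:k\in\mathbb Z,\ |k|\le m\}$ for some $\eta>0$ and $m\ge1$. Fix such
a $u$ and any $n$ so large that $u\in\R^n$ takes each of its values at
least four times. Let $T$ be the mean of the $Q_\gamma$ over those
$\gamma\in\Gamma_n$ that are orthogonal to $u$. It is a symmetric matrix
with $0\le T\le I$. Its powers therefore converge to the orthogonal
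projection onto its fixed space, which consists of the vectors $z$
orthogonal to all these $\gamma$.

Such a $z$ satisfies every relation $\pm u_i\pm u_j\pm u_k\pm u_l=0$, with
distinct indices, that $u$ satisfies. Taking all four indices where $u$
vanishes shows that $z=0$ there. Taking two such indices shows that
$z_i=\psi(u_i)$ for some function $\psi$. Taking one shows that
$\psi(r+\eta)=\psi(r)+\psi(\eta)$ whenever $r$ and $r+\eta$ are values of
$u$. Hence the fixed space is $\R u$, and the orthogonal projection onto
$\R u$ is a contraction. As $n$ can be arbitrarily large,
\begin{equation}\label{eq:rankone}
   |\langle z,u\rangle|\,\|u\|\le\langle u,u\rangle\,\|z\|,
   \qquad z\in\cD .
\end{equation}

Arithmetic vectors are dense in $\cD$ for the norm
$\|\cdot\|+\|\cdot\|_2$. Indeed, round the coordinates of a given vector to
multiples of a small $\eta$, write all the required values into a small
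proportion of the coordinates, and use (D2). So \eqref{eq:rankone} holds
for every $u\in\cD$. If $\|u\|_2=\|z\|_2=1$ and $\vartheta$ is the angle
between $u$ and $z$, it gives $\|z\|\ge\|u\|\cos\vartheta$. Dividing a
great-circle arc from $u$ to $z$ into $k\ge2$ equal parts, we obtain
\[
   \|z\|\ge\|u\|\cos^k(\vartheta/k)\longrightarrow\|u\|
   \qquad(k\to\infty).
\]
Thus $\|\cdot\|$ is constant on the Euclidean sphere, contrary to (D3).
\end{proof}

The inequality is used through the following consequence of the
definition of a norming pair:
\begin{equation}\label{eq:descent}
   \|z+t\omega\|<\|z\|,\quad y\ne0\text{ norms }z
   \qquad\Longrightarrow\qquad \omega\cdot y<0 .
\end{equation}
Indeed, $(z+t\omega)\cdot y\le\|z+t\omega\|\,\|y\|_*<z\cdot y$.

The next theorem is the main step.

\begin{theorem}\label{thm:two}
If $n$ is large enough, then for every Flinn pair $(a,b)$ in $\R^n$ at
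most two of the products $a_ib_i$ are nonzero.
\end{theorem}

\begin{proof}
Take $n_0,x,t,\omega$ from Lemma~\ref{lem:witness} and put
$\kappa=\max_i|x_i|$. Regard $x$ and $\omega$ as vectors in $\R^n$,
$n\ge n_0$. By (D2), for all large $n$ the inequality
\begin{equation}\label{eq:stable}
   \|z+t\omega\|<\|z\|
\end{equation}
holds whenever $z$ differs from $x$ in at most three coordinates, by at
most $11\kappa$ in each. Fix such an $n$. The support of $\omega$ consists
of four groups of $n/n_0$ indices, and $x$ is constant on each group.
Renumber the coordinates so that $4,5,6,7$ lie one in each group and
$1,2,3$ lie in none. Then
\[
   x_4+x_5+x_6+x_7>0 .
\]
For $c\in\R^n$ write $c'=(c_8,\dots,c_n)$.

Suppose that a Flinn pair $(a,b)$ has $a_ib_i>0$ for three indices. Select
two indices at which $|a_i|$ is largest; one of the three is different
from both. After a signed permutation of $(a,b)$ we may therefore assume
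that
\begin{gather*}
   |a_1|\ge|a_3|\ge|a_i|\quad(i\ne1,3),\qquad
   a_4,b_4>0,\qquad a_5,b_5\ge0,\\
   |a'\cdot x'|\le\kappa|a_1| .
\end{gather*}
To obtain the last condition, choose the signs for $i=8,9,\dots$ in turn,
giving $a_ix_i$ the sign opposite to the sum of the preceding terms. Note
that $a_1$ and $a_3$ are nonzero.

Consider the four signed permutations
\[
\begin{array}{r@{\;=\;(}rrr@{\,;\ }rrrr@{\,;\ }r@{)}}
\pi_1c &  c_1, &  c_2, &  c_3 &  c_4, &  c_5, &  c_6, &  c_7 &  c'\\
\pi_2c & -c_1, & -c_2, &  c_3 &  c_5, &  c_4, & -c_6, & -c_7 & -c'\\
\pi_3c & -c_2, &  c_1, & -c_3 &  c_6, &  c_7, &  c_4, &  c_5 &  c'\\
\pi_4c &  c_2, & -c_1, & -c_3 & -c_6, & -c_7, &  c_5, &  c_4 & -c'
\end{array}
\]
Their sum is
\begin{equation}\label{eq:sum}
   \sum_{k=1}^4\pi_kc=(c_4+c_5)(e_4+e_5+e_6+e_7).
\end{equation}
Put $z_i=x_i$ for $i\ge4$. We choose $z_1,z_2,z_3$ so that the four numbers
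$\alpha_k=\pi_ka\cdot z$ coincide. The equation
$\alpha_1+\alpha_2=\alpha_3+\alpha_4$ reads
\[
   4a_3z_3=-(a_4+a_5)(x_4+x_5-x_6-x_7),
\]
and its solution satisfies $|z_3|\le2\kappa$. The equations
$\alpha_1=\alpha_2$ and $\alpha_3=\alpha_4$ read
\begin{align*}
   a_1z_1+a_2z_2
   &=-\tfrac12(a_4-a_5)(x_4-x_5)-a_6x_6-a_7x_7-a'\cdot x',\\
   -a_2z_1+a_1z_2
   &=-\tfrac12(a_4-a_5)(x_6-x_7)-a_6x_4-a_7x_5-a'\cdot x'.
\end{align*}
The determinant is $a_1^2+a_2^2$, and both right-hand sides have modulus
at most $5\kappa|a_1|$. So there is a solution with
$|z_1|,|z_2|\le10\kappa$, and $z$ satisfies \eqref{eq:stable}.

By \eqref{eq:sum}, the common value of the $\alpha_k$ is
$\frac14(a_4+a_5)(x_4+x_5+x_6+x_7)>0$. Let $y\ne0$ norm $z$ and be constant
on each of the four groups. Since $(\pi_ka,\pi_kb)$ is a Flinn pair,
$\pi_kb\cdot y\ge0$ for every $k$. Adding these inequalities and using
\eqref{eq:sum} again, we get
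\[
   (b_4+b_5)(y_4+y_5+y_6+y_7)\ge0 .
\]
As $b_4+b_5>0$, this means that $\omega\cdot y\ge0$, which contradicts
\eqref{eq:stable} and \eqref{eq:descent}.
\end{proof}

The supports of $a$ and $b$ need not be equal. The following alternative
corresponds to the properties $(P)$ and $(P')$ of
\cite[Lemmas~5.2 and~5.3]{KR}.

\begin{corollary}\label{cor:alternative}
For each sufficiently large $n$, at least one of the following holds in
$\R^n$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every Flinn pair with $b\ne0$ satisfies $\supp a\subseteq\supp b$
and $|\supp a|\le2$.
\item Every Flinn pair with $a\ne0$ satisfies $\supp b\subseteq\supp a$
and $|\supp b|\le2$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:two} it suffices to prove the inclusions. If both
fail, then after permutations we have Flinn pairs $(a,b)$ and
$(\tilde a,\tilde b)$ with
\[
   a_1\ne0,\quad b_1=0,\quad b_2\ne0;\qquad
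   \tilde b_1\ne0,\quad\tilde a_1=0,\quad\tilde a_2\ne0 .
\]
Choose $r>0$ with $r|a_2|<|a_1|$, and let $y_1e_1+y_2e_2\ne0$ norm
$e_1+re_2$. For both signs, $\pm y_1e_1+y_2e_2$ norms $\pm e_1+re_2$. Hence
\[
   (\pm a_1+ra_2)\,b_2y_2\ge0,\qquad
   r\tilde a_2\,(\pm\tilde b_1y_1+\tilde b_2y_2)\ge0 .
\]
The first inequality forces $y_2=0$, and the second then forces $y_1=0$.
This is a contradiction.
\end{proof}

\section{Isometries between function spaces}

Let $U:E\to F$ be as in Theorem~\ref{thm:main}. For a set
$A\subseteq\Omega$ of finite measure put
\[
   f_A=U\chi_A\in F,\qquad g_A=(U^{-1})^*\chi_A\in F^\times .
\]
Thus $\int g_A\,Uf\,d\lambda=\int_Af\,d\mu$ for all $f\in E$.

The \emph{essential range} of a measurable map from $\Lambda$ to $\R^k$ is
the set of points all of whose neighbourhoods have non-null preimage. The
map takes almost all of its values in this set.

The symmetry of $F$ enters through the next lemma, which is the familiar
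equality case of the Hardy--Littlewood rearrangement inequality.

\begin{lemma}\label{lem:monotone}
Let $(u,v)\in F\times F^\times$ be a norming pair. If $(\xi,\eta)$ and
$(\xi',\eta')$ belong to the essential range of $(u,v)$, then
\[
   (\xi-\varepsilon\xi')(\eta-\varepsilon\eta')\ge0,
   \qquad\varepsilon=\pm1 .
\]
\end{lemma}

\begin{proof}
Given $\delta>0$, choose disjoint sets $D,D'$ of equal finite positive
measure on which $(u,v)$ is within $\delta$ of $(\xi,\eta)$ and of
$(\xi',\eta')$, respectively. This is possible even if the two points
coincide, because $\lambda$ is atomless. For the same reason there is a
function $\tilde u$, equal to $u$ off $D\cup D'$, that is distributed on
$D$ as $\varepsilon u$ is on $D'$, and on $D'$ as $\varepsilon u$ is on $D$.
Since $\|\tilde u\|_F=\|u\|_F$ and $v$ norms $u$,
\[
   0\le\frac1{\lambda(D)}\int(u-\tilde u)v\,d\lambda
   =(\xi-\varepsilon\xi')\eta+(\xi'-\varepsilon\xi)\eta'+O(\delta).
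\]
Letting $\delta\to0$ gives the assertion.
\end{proof}

We now compare two points of $\Lambda$.

\begin{proposition}\label{prop:one}
Let $n$ be as in Corollary~\ref{cor:alternative} and let $A_1,\dots,A_n$ be
an $n$-block. For almost every $s\in\Lambda$, at least one of the vectors
\[
   f(s)=(f_{A_i}(s))_{i\le n},\qquad g(s)=(g_{A_i}(s))_{i\le n}
\]
has at most one nonzero coordinate.
\end{proposition}

\begin{proof}
Let $R\subseteq\R^n\times\R^n$ be the essential range of $(f,g)$. If $(x,y)$
is a norming pair in $\R^n$, then applying $U$ and $(U^{-1})^*$ to
\eqref{eq:lift} shows that $(f\cdot x,g\cdot y)$ is a norming pair in
$F\times F^\times$. Its essential range contains $(a\cdot x,b\cdot y)$ for
each $(a,b)\in R$. By Lemma~\ref{lem:monotone},
\begin{equation}\label{eq:twopoints}
   (a,b)\pm(\tilde a,\tilde b)\text{ is a Flinn pair for all }
   (a,b),(\tilde a,\tilde b)\in R .
\end{equation}
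In particular, every point of $R$ is a Flinn pair.

Suppose that, for some $(a,b)\in R$, both $a$ and $b$ have at least two
nonzero coordinates. Assume that alternative (i) of
Corollary~\ref{cor:alternative} holds; for (ii), exchange the two entries
of each pair in what follows. After renumbering,
$\supp a=\{1,2\}\subseteq\supp b$. Since $\int f_{A_3}g_{A_3}\,d\lambda=d/n>0$,
there is $(\tilde a,\tilde b)\in R$ with $\tilde a_3\tilde b_3\ne0$. By (i),
$\tilde a$ vanishes at one of the indices $1,2$, say $\tilde a_1=0$.

As $a_2b_2>0$ and $\tilde a_2\tilde b_2\ge0$, there is a sign $\varepsilon$
with $\varepsilon\tilde a_2a_2\ge0$ and $\varepsilon\tilde b_2b_2\ge0$. Then
$b+\varepsilon\tilde b\ne0$, and the first three coordinates of
$a+\varepsilon\tilde a$ are all nonzero. By \eqref{eq:twopoints}, this
contradicts (i).
\end{proof}

Countable additivity removes the restriction to blocks.

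\begin{lemma}\label{lem:four}
If $B,B',C,C'$ have finite measure and $B\cup B'$ is disjoint from
$C\cup C'$, then $f_B\,g_{B'}\,f_C\,g_{C'}=0$ almost everywhere.
\end{lemma}

\begin{proof}
If a set $A$ of finite measure is partitioned into sets $A_1,A_2,\dots$,
then $f_A=\sum_kf_{A_k}$ in norm and $g_A=\sum_kg_{A_k}$ in the weak-star
topology. Hence, modulo null sets,
\begin{equation}\label{eq:supports}
   \supp f_A\subseteq\bigcup_k\supp f_{A_k},\qquad
   \supp g_A\subseteq\bigcup_k\supp g_{A_k}.
\end{equation}
Using binary expansions, partition $B\cup B'\cup C\cup C'$, up to a null
set, into countably many pieces with measures in $\{2^{-k}d:k\ge0\}$, so
that each of the four sets is a union of pieces.

Suppose that the product is nonzero. By \eqref{eq:supports} it remains so
when each of the four sets is replaced by a suitable one of its pieces.
Cut the chosen pieces into parts of a common measure $d/n$, with $n$
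large, and replace them once more. Any two of the four sets are now equal
or disjoint. Since $d\le\mu(\Omega)$, they are members of one $n$-block. As
$B\ne C$ and $B'\ne C'$, this contradicts Proposition~\ref{prop:one}.
\end{proof}

It follows that $U$ carries band projections to band projections.

\begin{proposition}\label{prop:bands}
For each measurable $A\subseteq\Omega$ there is a measurable
$D\subseteq\Lambda$ with $UP_AU^{-1}=P_D$.
\end{proposition}

\begin{proof}
Let $B,B'$ range over the subsets of $A$ of finite measure, and $C,C'$ over
those of $\Omega\setminus A$. Let $D$ be the supremum, in the measure
algebra, of the supports of the functions $f_Bg_{B'}$. By
Lemma~\ref{lem:four}, every $f_Cg_{C'}$ vanishes on $D$. With $P=P_A$ and
$Q=U^{-1}P_DU$ we therefore have
\[
   \int_{B'}Q\chi_B=\int_Df_Bg_{B'}=\int f_Bg_{B'}=\int_{B'}\chi_B,
   \qquad
   \int_{C'}Q\chi_C=\int_Df_Cg_{C'}=0 .
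\]
By semifiniteness and (E1), $PQP=P$ and $(I-P)Q(I-P)=0$. Thus
\[
   (P-Q)^2=(P-PQP)+(I-P)Q(I-P)=0 .
\]
Both $I-2P$ and $I-2Q$ are isometries, so $P=Q$ by
Lemma~\ref{lem:involutions}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The identity $UP_AU^{-1}=P_{\theta(A)}$ defines a map $\theta$ between the
measure algebras. It preserves intersections and complements, and the
same construction for $U^{-1}$ provides its inverse. So $\theta$ is a
Boolean isomorphism, and it preserves all suprema because it is an order
isomorphism. Let $\Phi$ be the induced isomorphism of the $L_0$-spaces,
with $\Phi(\chi_A)=\chi_{\theta(A)}$.

For sets $A,B$ of finite measure, $\chi_{\theta(B)}f_A=f_{A\cap B}$. Hence
$f_A$ is supported in $\theta(A)$ and agrees with $f_B$ on
$\theta(A)\cap\theta(B)$. Gluing gives a function $w$ with
$f_A=w\chi_{\theta(A)}$ for all such $A$. Thus $Uf=w\Phi(f)$ for simple $f$.
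For $0\le f\in E$, choose simple functions $u_k\uparrow f$ with
$\sum_k\|f-u_k\|_E<\infty$. Then $Uu_k\to Uf$ and $\Phi(u_k)\uparrow\Phi(f)$
almost everywhere, so the formula holds on all of $E$. Since $U$ is onto,
$w$ has full support.

In any representation of the stated form, $UP_AU^{-1}$ is multiplication
by $\Phi(\chi_A)$, which determines $\Phi$. The functions $U\chi_A$ then
determine $w$, because the sets $\theta(A)$ with $\mu(A)<\infty$ have
supremum $\Lambda$. Finally, an isomorphism between the measure algebras
of two standard spaces is induced by a Borel isomorphism between conull
sets \cite[Theorem~15.10]{Kechris}. This gives $\sigma$.
\end{proof}

\part{Symmetric operator spaces}\label{part:nc}

\section{Preliminaries}

Let $\M$ be an atomless von Neumann algebra with a faithful normal
semifinite trace $\tau$, and let $\Pf(\M)$ be its set of projections of
finite trace. We write $S(\M,\tau)\subseteq LS(\M)$ for the algebras of
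$\tau$-measurable and of locally measurable operators, $Z(\M)$ for the
center, and $s(x)$ for the support of a self-adjoint $x$. Given a
rearrangement-invariant space $E$ on $(0,\tau(1))$, the space $E(\M,\tau)$
consists of those $x\in S(\M,\tau)$ whose singular value function lies in
$E$, with the induced norm. Put
\[
   X=E(\M,\tau)_{\sa},\qquad X^\times=E^\times(\M,\tau)_{\sa}.
\]
The norm of $E$ is assumed to be order continuous and not a multiple of
the $L_2$-norm. We use the following standard facts; see \cite{DDP,DPS}
and the summary in \cite[Section~2]{HS}.
\begin{enumerate}[label=(N\arabic*)]
\item $\|axb\|_E\le\|a\|_\infty\|x\|_E\|b\|_\infty$ for $a,b\in\M$, and the
norm of $E(\M,\tau)$ is order continuous for nets. The spectral
projections of $x\in X$ for sets bounded away from $0$ have finite trace,
and $x$ is a norm limit of real linear combinations of them.
\item For $x\in E(\M,\tau)$ and $y\in E^\times(\M,\tau)$, both $xy$ and $yx$
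are in $L_1(\M,\tau)$ and $\tau(xy)=\tau(yx)$. This pairing identifies $X^*$
isometrically with $X^\times$ \cite[Theorems~5.6 and~5.11]{DDP}.
\item Two self-adjoint elements of $S(\M,\tau)$ commute if and only if
their spectral projections commute.
\end{enumerate}
A Jordan $*$-isomorphism of von Neumann algebras is the direct sum of a
$*$-isomorphism and a $*$-anti-isomorphism \cite{Kadison51}. It therefore
extends canonically to the locally measurable operators, and the
extension is multiplicative on commuting elements. This is the meaning of
$J(x)$ in Theorem~\ref{thm:nc}.

For $a\in\M_{\sa}$ define operators on $X$ by
\[
   \delta_a(x)=i(xa-ax),\qquad L_a(x)=a\circ x=\tfrac12(ax+xa).
\]
The first is skew-Hermitian, since $e^{t\delta_a}(x)=e^{-ita}xe^{ita}$. The
second satisfies
\begin{equation}\label{eq:La}
   \|L_a\|=\|a\|_\infty .
\end{equation}
The upper bound follows from (N1). For the lower bound, take
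$0<r<\|a\|_\infty$. There is a nonzero $p\in\Pf(\M)$ with $pap\ge rp$ or
$pap\le-rp$, and then $\|L_ap\|_E\ge\|pap\|_E\ge r\|p\|_E$.

\section{Skew-Hermitian operators and commutation}

We begin with a trace identity. The sign-averaging argument is Arazy's
\cite{Arazy}. It was adapted to operator spaces in \cite[Lemma~3.3]{HS}
and to their self-adjoint parts in \cite[Section~6]{GH}.

\begin{lemma}\label{lem:corners}
Let $H$ be skew-Hermitian on $X$. Then
\[
   pH(p)p=(1-p)H(p)(1-p)=0,\qquad p\in\Pf(\M),
\]
and $\tau(H(x)y)=0$ whenever $x\in X$ and $y\in X^\times$ commute.
\end{lemma}

\begin{proof}
If $(x,y)$ is a norming pair, then $t\mapsto\tau(e^{tH}(x)y)$ is maximal at
$0$, so $\tau(H(x)y)=0$.

Apply Section~\ref{sec:blocks} to $E$, and let $n\ge n_0$. Let
$p_1,\dots,p_n$ be orthogonal projections of trace $d/n$, and put
$t_{ij}=\tau(H(p_i)p_j)$. By \eqref{eq:lift} and (N2), every norming pair
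$(x,y)$ in $\R^n$ satisfies $\sum_{i,j}x_iy_jt_{ij}=0$. Vectors of zeros
and ones give $t_{ii}=0$ and $t_{ji}=-t_{ij}$.

Now take $x$ from Lemma~\ref{lem:witness}, and let $y\ne0$ norm it. Then
$x\cdot y>0$ and, by \eqref{eq:descent}, $\omega\cdot y<0<\omega\cdot x$.
So $x$ and $y$ are linearly independent. After a permutation we may assume
that $x_1y_2\ne x_2y_1$. For all choices of signs we have
$\sum_{i,j}\varepsilon_i\varepsilon_jx_iy_jt_{ij}=0$. Multiplying by
$\varepsilon_1\varepsilon_2$ and averaging gives
$(x_1y_2-x_2y_1)t_{12}=0$, so $t_{12}=0$.

Since $d\le\tau(1)$, any two orthogonal projections of trace $d/n$ can serve
as $p_1,p_2$. Thus $\tau(H(p)q)=0$ if $p,q$ have trace $d/n$ and are equal
or orthogonal. By subdivision, the same holds if they are equal or
orthogonal and their traces lie in $\{2^{-k}d:k\ge0\}$. Every projection
of finite trace is a countable orthogonal sum of projections with such
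traces, and $\tau(H(p)q)$ is countably additive in each variable. Hence
$\tau(H(p)q)=0$ for all commuting $p,q\in\Pf(\M)$.

If one of the two corners of $H(p)$ were nonzero, it would have a nonzero
spectral projection $q$ for an interval $(r,\infty)$ or $(-\infty,-r)$ with
$r>0$. This $q$ would have finite trace, commute with $p$ and satisfy
$\tau(H(p)q)\ne0$. So both corners vanish.

If $y\in X^\times$ commutes with $p$, then $y=pyp+(1-p)y(1-p)$, and
therefore $\tau(H(p)y)=0$. The last assertion follows from (N1) and (N3).
\end{proof}

Let $Y=F(\N,\nu)_{\sa}$, let $V:X\to Y$ be as in Theorem~\ref{thm:nc}, and
put $W=(V^{-1})^*:X^\times\to Y^\times$. By (N2),
\begin{equation}\label{eq:commutator}
   \nu(\delta_b(u)v)=i\,\nu\bigl(b(vu-uv)\bigr),
   \qquad b\in\N_{\sa},\ u\in Y,\ v\in Y^\times .
\end{equation}

\begin{lemma}\label{lem:mixed}
Elements $x\in X$ and $y\in X^\times$ commute if and only if $Vx$ and $Wy$
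commute.
\end{lemma}

\begin{proof}
Suppose that $x$ and $y$ commute. For $b\in\N_{\sa}$ the operator
$H=V^{-1}\delta_bV$ is skew-Hermitian, so
$\nu(\delta_b(Vx)Wy)=\tau(H(x)y)=0$ by Lemma~\ref{lem:corners}. As $b$ is
arbitrary, \eqref{eq:commutator} shows that the commutator of $Vx$ and
$Wy$, an element of $L_1(\N,\nu)$, is zero. For the converse, use $V^{-1}$.
\end{proof}

Maximal commuting subsets of $X$ are spaces to which
Part~\ref{part:comm} applies.

\begin{lemma}\label{lem:maximal}
Let $\cS$ be a maximal set of mutually commuting elements of $X$. Then
$\cS=E(\A,\tau|_\A)_{\sa}$ for an atomless abelian unital von Neumann
subalgebra $\A$ on which $\tau$ is semifinite. In particular, $\cS$ is a
function space satisfying the hypotheses of Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
Let $\A$ be generated by the spectral projections of the elements of
$\cS$. It is abelian by (N3). By maximality, $\cS$ consists of all elements
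of $X$ affiliated with $\A$, and every $q\in\Pf(\M)$ that commutes with
$\cS$ belongs to $\A$.

Let $e$ be the supremum of $\Pf(\M)\cap\A$. By (N1), $s(x)\le e$ for all
$x\in\cS$. So any $q\in\Pf(\M)$ below $1-e$ belongs to $\A$ and must be
zero. Hence $e=1$, and $\tau|_\A$ is semifinite. If $p$ were a minimal
projection of $\A$, then every $q\in\Pf(\M)$ below $p$ would belong to
$\A$. This would make $p$ minimal in $\M$, which is impossible.

Thus $(\A,\tau|_\A)$ is the algebra $L_\infty$ of a complete atomless
localizable semifinite measure space of total measure $\tau(1)$. The norm
of $\cS$ is order continuous, by (N1) for $\A$. It is not a multiple of the
$L_2$-norm, because each simple function on $(0,\tau(1))$ has an
equimeasurable copy in $\cS$.
\end{proof}

\begin{proposition}\label{prop:orthogonal}
For $x_1,x_2\in X$, one has $x_1x_2=0$ if and only if $(Vx_1)(Vx_2)=0$.
\end{proposition}

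\begin{proof}
We first show that $V$ preserves commutativity. Let $x_1,x_2$ commute,
choose a maximal commuting set $\cS$ containing them, and let $\A$ be its
algebra. Let $b$ be a spectral projection of $Vx_1$ and put
$u=\delta_b(Vx_2)\in Y$.

Take $p\in\Pf(\M)\cap\A$. By Lemma~\ref{lem:mixed}, $Wp$ commutes with
$Vx_1$ and $Vx_2$, hence with $b$ and with $u$. Moreover $\nu(u\,Wp)=0$ by
\eqref{eq:commutator}. Using Lemma~\ref{lem:mixed} again, we find that
$z=V^{-1}u$ commutes with every such $p$ and satisfies $\tau(zp)=0$. The
first property gives $z\in\cS$ by maximality, and the second then gives
$z=0$. So $Vx_2$ commutes with all spectral projections of $Vx_1$, and hence
with $Vx_1$.

The same argument applies to $V^{-1}$. Therefore $V$ maps each maximal
commuting subset of $X$ onto a maximal commuting subset of $Y$. If
$x_1x_2=0$, then $x_1$ and $x_2$ commute and are disjoint functions in such
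a subset $\cS$. By Lemma~\ref{lem:maximal}, Theorem~\ref{thm:main} applies
to $V:\cS\to V(\cS)$, and it gives $(Vx_1)(Vx_2)=0$. The converse follows
by symmetry.
\end{proof}

\section{Proofs of the noncommutative theorems}

\subsection{The Jordan isomorphism}

Reading off $J$ from supports is Yeadon's idea \cite{Yeadon}. Here
Lemma~\ref{lem:involutions} lets us treat all projections at once,
whatever their trace.

\begin{proposition}\label{prop:jordan}
There is a normal surjective Jordan $*$-isomorphism $J:\M\to\N$ such that
\[
   VL_aV^{-1}=L_{J(a)}\quad(a\in\M_{\sa}),\qquad
   V(pXp)=J(p)YJ(p)
\]
for every projection $p\in\M$.
\end{proposition}

\begin{proof}
For $\cT\subseteq X$ put
$\cT^\perp=\{x\in X:xz=0\text{ for all }z\in\cT\}$, and similarly in $Y$.
Every such set is a corner: $\cT^\perp=rXr$ with
$r=1-\bigvee_{z\in\cT}s(z)$. By semifiniteness,
$(pXp)^\perp=(1-p)X(1-p)$. Proposition~\ref{prop:orthogonal} gives
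$V(\cT^\perp)=V(\cT)^\perp$. So for each projection $p$ there is a
projection $q\in\N$ with
\[
   V(pXp)=qYq,\qquad V\bigl((1-p)X(1-p)\bigr)=(1-q)Y(1-q).
\]

Let $C_px=pxp+(1-p)x(1-p)$. Then $2C_p-I$ is the isometry
$x\mapsto(2p-1)x(2p-1)$. The idempotents $VC_pV^{-1}$ and $C_q$ have the
same range, so the square of their difference is zero. They are equal by
Lemma~\ref{lem:involutions}, and hence $V(\ker C_p)=\ker C_q$. On the three
summands $pXp$, $(1-p)X(1-p)$ and $\ker C_p$ of $X$, the operator $L_p$
acts as $1$, $0$ and $\frac12$. Therefore $VL_pV^{-1}=L_q$.

By \eqref{eq:La} and the spectral theorem, $\{L_a:a\in\M_{\sa}\}$ is the
closed linear span of the operators $L_p$. The preceding argument,
applied to $V$ and $V^{-1}$, shows that conjugation by $V$ maps this space
onto $\{L_b:b\in\N_{\sa}\}$. Thus $VL_aV^{-1}=L_{J(a)}$ defines a linear
isometry $J$ of $\M_{\sa}$ onto $\N_{\sa}$, with $J(p)=q$.

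Since $J$ is additive and preserves projections, it preserves
orthogonality of projections. So $J(a^2)=J(a)^2$ when $a$ has finite
spectrum, and by continuity for all $a\in\M_{\sa}$. The complex-linear
extension of $J$ is a Jordan $*$-isomorphism. It is an order isomorphism
and is therefore normal.
\end{proof}

\subsection{The multiplier}

The local coefficients of $V$ are glued as in \cite[Section~7]{GH}.

\begin{proof}[Proof of Theorem~\ref{thm:nc}]
Let $p\in\Pf(\M)$, and let $r\le p$ be a projection. The two terms of
$Vp=Vr+V(p-r)$ lie in the corners of $J(r)$ and $J(p)-J(r)$, so
\begin{equation}\label{eq:local}
   Vr=J(r)(Vp)=(Vp)J(r).
\end{equation}
As $J(r)$ runs through all projections of $J(p)\N J(p)$, the operator $Vp$
is affiliated with the center of this algebra. Let $z_p$ be the central
support of $J(p)$. Multiplication by $J(p)$ is an isomorphism of
$Z(\N)z_p$ onto that center
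\cite[Propositions~5.5.5 and~5.5.6]{KadisonRingrose}. Hence $Vp=h_pJ(p)$
for a unique self-adjoint $h_p$ affiliated with $Z(\N)z_p$. Uniqueness and
\eqref{eq:local} give $h_r=h_pz_r$ for $r\le p$. The set $\Pf(\M)$ is
directed with supremum $1$, so the $h_p$ can be glued to an operator
$h\in LS(Z(\N))_{\sa}$ with
\[
   Vp=hJ(p),\qquad p\in\Pf(\M).
\]

Let $x\in X$. Put $q_k=\chi_{[1/k,k]}(|x|)\in\Pf(\M)$ and
$a_k=xq_k\in\M_{\sa}$. By Proposition~\ref{prop:jordan},
\[
   Va_k=V(a_k\circ q_k)=J(a_k)\circ\bigl(hJ(q_k)\bigr)=hJ(a_k).
\]
The projections $p_k=q_k+1-s(x)$ commute with $x$ and increase to $1$. We
have $a_k=xp_k\in p_kXp_k$ and $x-a_k\in(1-p_k)X(1-p_k)$. Consequently,
\[
   (Vx)J(p_k)=Va_k=hJ(x)J(p_k).
\]
Since $J(p_k)\uparrow1$, we conclude that $Vx=hJ(x)$. Every element of
$Y=V(X)$ is thus supported under $s(h)$, and so $s(h)=1$.

If $(\tilde h,\tilde J)$ is another pair with the stated properties, then
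$\tilde J(p)=s(Vp)=J(p)$ for $p\in\Pf(\M)$. Normality and the spectral
theorem give $\tilde J=J$. Then $(h-\tilde h)J(p)=0$ for all
$p\in\Pf(\M)$, so $\tilde h=h$.
\end{proof}

\subsection{Skew-Hermitian operators}

We need two classical facts. A continuous Jordan derivation of a
semisimple Banach algebra is a derivation \cite{Sinclair}, and every
derivation of a von Neumann algebra is inner \cite{Kadison66,Sakai}.

\begin{proof}[Proof of Theorem~\ref{thm:skew}]
Since $X$ is not Hilbertian, its norm is not a multiple of the $L_2$-norm.
Let $H$ be skew-Hermitian. Proposition~\ref{prop:jordan} gives Jordan
$*$-automorphisms $J_t$ of $\M$ with $e^{tH}L_ae^{-tH}=L_{J_t(a)}$. By
\eqref{eq:La}, the map $t\mapsto J_t(a)$ is differentiable in norm. Its
derivative $\Delta(a)$ at $0$ satisfies
\[
   HL_a-L_aH=L_{\Delta(a)},\qquad
   \Delta(a\circ b)=\Delta(a)\circ b+a\circ\Delta(b)
\]
for $a,b\in\M_{\sa}$. Thus $\Delta$ extends to a bounded Jordan derivation
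of $\M$, which is an inner derivation by the two facts above. Since
$\Delta$ preserves self-adjointness, there is $c\in\M_{\sa}$ with
$\Delta(a)=i(ac-ca)$.

We also have $\delta_cL_a-L_a\delta_c=L_{\Delta(a)}$, so $K=H-\delta_c$
commutes with every $L_a$. For $p\in\Pf(\M)$ this gives
$K(p)=p\circ K(p)$, that is, $K(p)=pK(p)p$. But $pH(p)p=0$ by
Lemma~\ref{lem:corners}, and $p\,\delta_c(p)\,p=0$. Hence $K(p)=0$, and
$H=\delta_c$ by (N1). If two elements implement $H$, their difference
commutes with $\Pf(\M)$ and is therefore central.
\end{proof}

\end{document}
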